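\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathsf G}\newcommand{\bD}{\mathsf D}\newcommand{\bS}{\mathsf S}
\newcommand{\bA}{\mathsf A}\newcommand{\bK}{\mathsf K}\newcommand{\bL}{\mathsf L}
\newcommand{\bP}{\mathsf P}\newcommand{\bc}{\mathsf c}\newcommand{\bd}{\mathsf d}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}\newcommand{\fk}{\mathfrak k}\newcommand{\fX}{\mathfrak X}
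\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Stab}{\operatorname{Stab}}\newcommand{\res}{\operatorname{res}}
\newcommand{\Ell}{\operatorname{Ell}}\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{3d Mirror Symmetry and Elliptic Stable Envelopes\\ beyond Isolated Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mirror symmetry of elliptic stable envelopes is known for certain pairs of smooth varieties with isolated torus fixed points. We formulate it for the Higgs stacks of gauge theories, where neither condition is needed. Suppose that it holds for one smooth pair of good theories and one chamber. We prove that the Mother function then extends to a holomorphic section in the Chern roots of both theories. This section gives mirror symmetry for all chambers, all stability conditions, and all pairs obtained by gauging and ungauging tori. Together with a theorem of Botta and Rim\'anyi, this gives an explicit mirror for every Nakajima variety, of arbitrary quiver type, whose vertices of dimension at least two span a union of type $A$ diagrams. Typically the variety has non-isolated fixed points and its mirror is singular.
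\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Mirror pairs}

Three-dimensional mirror symmetry \cite{IS} pairs $\mathcal N=4$ gauge theories so that the equivariant parameters of one become the K\"ahler parameters of the other. Aganagic and Okounkov \cite{AO} predicted that the elliptic stable envelopes of the two Higgs branches $X$ and $X^!$ are restrictions of one elliptic class on $X\times X^!$. Rim\'anyi, Smirnov, Varchenko and Zhou \cite{RSVZ} constructed this class, the \emph{Mother function}, for $X=T^*Gr(k,n)$. Once the fixed points of $X$ and $X^!$ are identified, it yields
\begin{equation}\label{onshell}
\frac{\Stab(p)|_q}{\Stab(q)|_q}=\epsilon_p\epsilon_q\,\frac{\Stab^!(q)|_p}{\Stab^!(p)|_p},\qquad \epsilon_p=\pm1 .
\end{equation}

This identity presupposes that both varieties are smooth and have isolated fixed points. Most mirror pairs are not of this kind. One of the original examples of \cite{IS} pairs the $SL_2$ theory with $n$ flavors and the $D_n$ surface. The first has no stability parameter with which to resolve its singularities, and the second has no symplectic torus action. The purpose of this paper is to state mirror symmetry of elliptic stable envelopes in a form that covers such pairs, and to prove it for a large class of them.

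\subsection{Elliptic stable envelopes}

A \emph{theory} is a product $\bG$ of general linear groups together with a representation $N$. Put $M=N\oplus N^*$ and $\bD=\bG/[\bG,\bG]$. A subtorus $\bS\subset\bD$ determines a gauge group $G\subset\bG$, namely its preimage. It also determines an equivariant torus $\bA=\bD/\bS$, a K\"ahler torus $\bK=\bS^\vee$, and a Higgs stack
$$\fX_\bS=[\mu_G^{-1}(0)/G],$$
where $\mu_G$ is the moment map on $M$. Two theories are \emph{dual} if $\bD^!$ is identified with $\bD^\vee$. We then compare $\fX_\bS$ with $\fX^!_{\bS^\perp}$, for which the roles of $\bA$ and $\bK$ are exchanged.

Let $\sigma$ and $\theta$ be cocharacters of $\bA$ and $\bK$, and let $V$ be the $\sigma$-attracting part of the $\theta$-semistable locus. Its twisted elliptic cohomology is a complex $\cH(V)$ of coherent sheaves on the space of equivariant and K\"ahler parameters. It has a filtration with graded pieces $\cH(V_c)$, $c\in\Q$. On a smooth variety these pieces are the elliptic cohomologies of the fixed components.

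Localization splits the filtration for generic equivariant parameters; we denote this splitting by $\res$. The \emph{stable envelope} $\Stab$ is a splitting for generic K\"ahler parameters. The operator $T=\res\circ\Stab$ generalizes the left side of \eqref{onshell}. Changing $\sigma$ gives the $R$-matrices $\Stab_{\sigma_2}^{-1}\Stab_{\sigma_1}$, and changing $\theta$ gives the flop operators $\res_{\theta_1}\res_{\theta_2}^{-1}$.

\subsection{Coincidence of stable envelopes for dual stacks}

In Definition~\ref{defmother} we define a Mother function for a pair of dual theories. It is a holomorphic section in the Chern roots of $\bG$ and $\bG^!$, and it does not refer to $\bS$, $\sigma$ or $\theta$. Its existence has the following consequence.

\begin{Corollary}\label{cor}
Suppose that two dual theories have a Mother function. For every subtorus $\bS\subset\bD$ and all $\sigma,\theta$:
\begin{enumerate}
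\item[(a)] the stable envelopes of $\fX_\bS$ and $\fX^!_{\bS^\perp}$ exist and are unique;
\item[(b)] $\cH(V)$ is dual to $\cH^!(V^!)$, each $\cH(V_c)$ is dual to $\cH^!(V^!_{-c})$, and $T=(T^!)^t$;
\item[(c)] the $R$-matrices of each side are the transposes of the flop operators of the other.
\end{enumerate}
\end{Corollary}

Our main theorem produces a Mother function from one instance of \eqref{onshell}. In it, \emph{regular} refers to a good gauge theory with smooth Higgs varieties and isolated fixed points (Definition~\ref{defreg}). Condition \eqref{anomaly} says that the line bundles of the two sides match at the fixed points.

\begin{Theorem}\label{main}
Consider two dual theories which are both regular for one pair $\bS,\bS^\perp$. Suppose that for one generic $(\sigma,\theta)$ there is a bijection of fixed points satisfying \eqref{onshell} and \eqref{anomaly}. Then the two theories have a Mother function.
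\end{Theorem}

Call a quiver with dimension and framing vectors $\mathsf v,\mathsf w$ and Cartan matrix $C$ \emph{dominant} at a vertex $i$ if $(\mathsf w-C\mathsf v)_i\ge0$. For dominant linear quivers, \eqref{onshell} is a theorem of Botta and Rim\'anyi \cite{BR}. From it we obtain an unconditional statement.

\begin{Theorem}\label{quivers}
Every product of dominant linear quiver theories and copies of $(\C^\times,\C)$ has an explicit dual theory and a Mother function.

In particular, consider a nonempty Nakajima variety of an arbitrary quiver. Suppose that the vertices with $\mathsf v_i\ge2$ span a disjoint union of type $A$ diagrams, and that the quiver is dominant at these vertices. Then the variety has an explicit mirror stack for which Corollary~\ref{cor} holds.
\end{Theorem}

Dominance can always be arranged by reflection functors \cite{Na2}, so it does not restrict the variety.

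\subsection{Relation to Gale duality and gauging}

For the theory $((\C^\times)^n,\C^n)$, the pairs $\fX_\bS$, $\fX^!_{\bS^\perp}$ are the Gale dual hypertoric stacks. Theorem~\ref{main} says that every regular mirror pair is likewise one member of a family of mirror pairs indexed by subtori. The passage between members is a Fourier--Mukai transform.

In physics this is the principle that gauging a flavor symmetry is mirror to ungauging \cite{KS,Wi}; see \cite{Te} for a two-dimensional analogue. It has been used to predict mirrors of non-linear quivers \cite{DHKM} and of special unitary quivers \cite{BGHKZ}. For example, take $\bS=\bD$ for a linear quiver framed at one vertex. The result is a star-shaped quiver, and its mirror is a linear quiver with special linear gauge groups, as in \cite{BTX}. The pair of \cite{RSVZ} gives the hyperpolygon spaces in this way. The full flag variety gives the bouquet quiver and the hyperk\"ahler implosion \cite{DHK}.

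\subsection{Earlier work and further questions}

After \cite{RSVZ}, identity \eqref{onshell} was proved for full flag varieties \cite{RSVZ2,RW}, hypertoric varieties \cite{SZ} and bow varieties of finite type $A$ \cite{BR}. The corresponding statement for vertex functions of bow varieties is in \cite{BD}. All these results concern smooth varieties with isolated fixed points. Conditions similar to \eqref{anomaly} appear in \cite{Hi,LR}.

Several of our tools are due to others. The construction of stable envelopes from the acyclicity of degree zero line bundles is Okounkov's \cite{O1}. So is the argument of Lemma~\ref{reson} \cite{O2}, to which we add the location of the resonances. Lemma~\ref{stratum} is the Atiyah--Bott argument \cite{AB}, which Halpern-Leistner \cite{HL} extended to singular settings. The use of the Hall product in Lemma~\ref{flop} follows the shuffle formulas for stable envelopes \cite{Bo}.

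For Nakajima varieties the flop operators compute the monodromy of the quantum difference equation \cite{O2}. Corollary~\ref{cor} therefore expresses this monodromy through $R$-matrices of the mirror. We do not compare the vertex functions themselves, and we assume that the weight of the symplectic form is not a torsion point. Quivers outside the class of Theorem~\ref{quivers} are not treated.

\section{Overview of equivariant elliptic cohomology}

\subsection{The sheaves $\cE(V)$}

Let $E=\C/(\Z+\tau\Z)$, written additively, and let $\vartheta$ be its odd theta function. For a torus $\bD$ put $E_\bD=\operatorname{cochar}(\bD)\otimes E$ and $\fd=\operatorname{cochar}(\bD)\otimes\Q$. For $\bG$ as above, $E_\bG$ is the corresponding product of symmetric powers of $E$.

For a virtual character we write $\Theta(\sum\pm e^w)=\prod\vartheta(w)^{\pm1}$, and we use the same symbol for the line bundle with these factors of automorphy. Let $\cP(xy)$ be the Poincar\'e bundle, with section $\vartheta(x+y)/\vartheta(x)\vartheta(y)$. We extend this notation to bilinear expressions.

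Let $\C^\times$ scale $M$ with weight $h$, so that the symplectic form has weight $2h$. Unless stated otherwise, $h\in\C$ is fixed and has infinite order in $E$. Let $\mu$ be the moment map of $\bG$ and $\Lambda=\mu^{-1}(0)$. All subsets of $M$ below are invariant under $\bG\times\C^\times$. If $V\subset\Lambda$ is closed in an open set $O\subset M$, put
$$\cE(V)=\Ell^*_{\bG\times\C^\times}(O,O\setminus V)\big|_h\otimes\Theta(N).$$
This is a coherent sheaf on $E_\bG$, the sum of an even and an odd part. We use the standard properties of equivariant elliptic cohomology \cite{Gr,Ga,AO}: long exact sequences, Thom isomorphisms, pushforwards and change of groups.

The stalk at $x\in E_\bG$ is computed by the equivariant cohomology of the \emph{$x$-fixed locus}. This is the locus fixed by the common kernel of the characters of the maximal torus that vanish at $(x,h)$. That kernel surjects onto $\C^\times$. Hence the sheaves are flat in $h$, restriction to $h$ preserves exact sequences, and the K\"unneth formula holds.

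A function $f$ on $M$ is a \emph{semi-invariant} of weight $\chi$ if $f(gu)=\chi(g)f(u)$. If it is homogeneous of degree $k$, then
\begin{equation}\label{loc}
f \text{ vanishes on the $x$-fixed locus unless } \chi(x)+kh=0 .
\end{equation}
In particular the central components of $\mu$ vanish there. So for any $\bS$ we may replace $\Lambda$ by $\mu_G^{-1}(0)$ without changing $\cE$.

\subsection{Semistable and attracting sets}

For $u\in M$, let $C(u)\subset\fd^*$ be the cone spanned by the weights of the semi-invariants not vanishing at $u$. Let $C(u)^\vee\subset\fd$ be the dual cone. The algebra of semi-invariants is finitely generated, so these cones are polyhedral and finite in number. For polyhedra $\Pi\subset\fd^*$ and $\Gamma\subset\fd$ define
$$U_\Pi=\{u\in\Lambda: C(u)\cap\Pi\ne\emptyset\},\qquad L_\Gamma=\{u\in\Lambda:C(u)^\vee\cap\Gamma\ne\emptyset\}.$$
The first set is open and the second is closed. Neither changes if the polyhedron is intersected with a large cube, so we may assume it bounded. Put $\Gamma^\circ=\{\eta:\pr\xi\eta\le-1\text{ for all }\xi\in\Gamma\}$. The separation theorem gives
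\begin{equation}\label{farkas}
\Lambda\setminus L_\Gamma=U_{\Gamma^\circ},\qquad\Lambda\setminus U_\Pi=L_{\Pi^\circ}.
\end{equation}

Given $\bS$, we regard $\sigma\in\fa$ and $\theta\in\fk$ as affine subspaces of $\fd$ and $\fd^*$. Then $U_\theta$ is the $\theta$-semistable locus for $G$. The set $L_\sigma$ is the common zero set of the $G$-invariants of negative $\sigma$-weight, that is, the preimage of the attracting set of the affine quotient.

\subsection{Kempf--Ness strata}

For a cocharacter $\lambda$ of $\bG$, let $\bP$ and $\bL$ be its parabolic and Levi subgroups. Superscripts refer to $\lambda$-weights, and $\det$ denotes the sum of the weights. Put $\fg=\operatorname{Lie}\bG$ and
$$\nu_\lambda=\det M^{>0}-2\det\fg^{>0},\qquad
\Delta(\lambda)=\pr\lambda{\nu_\lambda}=\sum_{w\in N}|\pr\lambda w|-\sum_{\alpha\in\fg}|\pr\lambda\alpha| .$$
Let $\mathcal N_\lambda=e^hM^{<0}+e^{2h}\fg^{>0}-\fg^{<0}$. Comparing factors of automorphy on $E_\bL$ gives
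\begin{equation}\label{thom}
\Theta(N-\mathcal N_\lambda)\cong\Theta(N^\lambda)\otimes\cP(h\nu_\lambda).
\end{equation}

We use two Kempf--Ness stratifications \cite{Ki}. In both, a stratum has the form $\bG\times_\bP(Z\times M^{>0})$ with $Z$ open in $M^\lambda$.

\begin{enumerate}
\item[(i)] The first stratifies the complement of $U_\Pi$. After rescaling, the vertices of $\Pi$ are characters, and they define an action of $\bG$ on a projective space $\mathbb P$. The stratification of $M\times\mathbb P$ is invariant under the torus of $\mathbb P$. Over the open orbit it is therefore pulled back from $M$, and there semistability means $C(u)\cap\Pi\neq\emptyset$.
\item[(ii)] The second stratifies $U_\theta\setminus U_{\theta+\varepsilon\theta'}$ for small $\varepsilon>0$. It is glued from the stratifications, for the group $G$ and the character $\theta'$, of the affine sets $\{f\ne0\}$, where $f$ has $G$-weight a positive multiple of $\theta$. Its cocharacters lie in $G$ and satisfy $\pr\lambda\theta=0>\pr\lambda{\theta'}$.
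\end{enumerate}

\begin{Lemma}\label{stratum}
Let $O\subset M$ be an open set in which a stratum is closed, and let $V\subset\Lambda\cap O$ be closed. Suppose that the intersection $V^+$ of $V$ with the stratum consists of all points of $\Lambda$ in the stratum that lie over $V\cap Z$. Then $\cE(V^+)$ is the direct image from $E_\bL$ of
\begin{equation}\label{piece}
\Ell^*_{\bL\times\C^\times}(Z,Z\setminus V)\big|_h\otimes\Theta(N^\lambda)\otimes\cP(h\nu_\lambda),
\end{equation}
and $\cE(V^+)\to\cE(V)$ is injective.
\end{Lemma}

\begin{proof}
The stabilizer of $u\in Z$ lies in $\bP$, and the cokernel of $d\mu_u$ is dual to its Lie algebra. So the positive weight part $\mu^{>0}$ of $\mu$ is a submersion on $Z\times M^{>0}$ along $Z$, and then everywhere by the action of $\lambda$. Thus $\bG\times_\bP\{\mu^{>0}=0\}$ is a closed submanifold of $O$ with normal bundle $\mathcal N_\lambda$. It retracts onto $\bG\times_\bP Z$, and $V^+$ is the preimage of $V\cap Z$. The Thom isomorphism and \eqref{thom} give \eqref{piece}.

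Pushing forward to $O$ and restricting to $Z$ is multiplication by the Euler class of $\mathcal N_\lambda$. The cocharacter $\lambda$ is central in $\bL$ and acts trivially on $Z$. So each local equivariant cohomology module is a polynomial module in the coordinate along $\lambda$. The Euler class has invertible leading coefficient in this coordinate, and multiplication by it is injective.
\end{proof}

\subsection{Cutting polytopes}

If a hyperplane cuts a polytope $\Pi$, write $\Pi_\pm$ for the closed halves and $\Pi_0$ for their intersection. By convexity,
\begin{equation}\label{cut}
U_\Pi=U_{\Pi_+}\cup U_{\Pi_-},\qquad U_{\Pi_0}=U_{\Pi_+}\cap U_{\Pi_-},
\end{equation}
and likewise for $L$. Given a finite family of polyhedra, call a polytope \emph{small} if it is empty, or if one of its points lies in every member of the family that it meets.

\begin{Lemma}\label{small}
A property which holds for small polytopes, and passes from $\Pi_+,\Pi_-,\Pi_0$ to $\Pi$, holds for all polytopes.
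\end{Lemma}

\begin{proof}
Triangulate a large cube so that each member of the family meets it in a subcomplex. The open simplices met by a simplex of the barycentric subdivision form a chain. Hence a polytope inside such a simplex is small. Now cut successively by the hyperplanes spanned by the facets of the barycentric simplices.
\end{proof}

\begin{Proposition}\label{flabby}
The map $\cE(\Lambda)\to\cE(U_\Pi)$ is surjective, and $\cE(L_\Gamma)\to\cE(\Lambda)$ is injective. Moreover, $\cE(U_\Pi)$ embeds in a finite direct sum of sheaves $\cE(U_\eta)$ with $\eta\in\Pi$.
\end{Proposition}

\begin{proof}
Remove the strata of type (i) one at a time. Lemma~\ref{stratum} gives surjectivity, and \eqref{farkas} then gives injectivity. By surjectivity, the Mayer--Vietoris sequence of \eqref{cut} is short exact, so $\cE(U_\Pi)\subset\cE(U_{\Pi_+})\oplus\cE(U_{\Pi_-})$. If $\Pi$ is nonempty and small for the cones $C(u)$, then $U_\Pi=U_\eta$ for some $\eta\in\Pi$. Apply Lemma~\ref{small}.
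\end{proof}

In particular, the long exact sequence of a pair $U_{\Pi'}\subset U_\Pi$ or $L_{\Gamma'}\subset L_\Gamma$ is short exact.

\section{Elliptic Stable Envelope for $\fX_\bS$}

\subsection{K\"ahler parameters and resonances}

Choose a splitting $\bD=\bS\times\bA$, with coordinates $(s,a)$. Let $z$ be the coordinate on $E_\bK$ and put $B=E_\bA\times E_\bK$. For a sheaf $\cA$ on $E_\bG$, let $\cH(\cA)$ be the derived direct image of $\cA\otimes\cP(\pr sz)$ under $E_\bG\times E_\bK\to B$. We write $\cH(V)=\cH(\cE(V))$. A subset of $U_\theta$ is \emph{saturated} if it is a union of fibers of the GIT quotient by $G$.

\begin{Lemma}\label{reson}
Let $V\subset U_\theta$ be closed and saturated. Then $\cH(V)\to\cH(V\cap U_{\theta+\varepsilon\theta'})$ is an isomorphism outside finitely many divisors
$$\pr\lambda z+\Delta(\lambda)h=0,\qquad\text{where }\ \pr\lambda\theta=0>\pr\lambda{\theta'} .$$
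\end{Lemma}

\begin{proof}
Since $V$ is saturated, Lemma~\ref{stratum} applies to each stratum of type (ii). Let $E$ act on $E_\bL$ by translation along $\lambda$. This action preserves the fibers over $E_\bA$, and the first two factors of \eqref{piece} are equivariant for it. The remaining factor $\cP(h\nu_\lambda+\pr sz)$ restricts to each orbit as the degree zero bundle given by $\pr\lambda z+\Delta(\lambda)h\in E$. Where this point is nonzero, the direct image vanishes.
\end{proof}

\subsection{Restriction and stable envelope}\label{filt}

Fix $\sigma\in\fa$ and $\theta\in\fk$, not necessarily generic, and let $V=V_{\sigma,\theta}=L_\sigma\cap U_\theta$. By \eqref{loc} and Lemma~\ref{reson}, all the complexes $\cH(V_{\sigma,\theta})$ are identified with $\cH(\Lambda)$ at the generic point of $B$. Define a function on $V$ by
\begin{equation}\label{b}
b(u)=\min\{\pr s\theta:(s,\sigma)\in C(u)^\vee\}=\max\{-\pr\sigma\chi:(\theta,\chi)\in C(u)\}.
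\end{equation}
The two expressions agree by linear programming duality. Write $V_c=\{b=c\}$, $V_{\le c}=\{b\le c\}$, and so on. The set $V_{\le c}$ is closed and saturated in $U_\theta$. Its complement is of the form $U_\Pi$, so the sheaves $\cE(V_{\le c})$ form a filtration of $\cE(V)\subset\cE(U_\theta)$ with quotients $\cE(V_c)$.

Below, $E^\circ_\bA$ and $E^\circ_\bK$ denote sufficiently small dense open subsets.

\begin{Lemma}\label{res}
Over $E^\circ_\bA\times E_\bK$ all Ext groups between $\cH(V_c)$ and $\cH(V_{c'})$ vanish for $c\ne c'$. Hence the filtration has a unique splitting $\res:\cH(V)\xrightarrow{\sim}\bigoplus_c\cH(V_c)$ there.
\end{Lemma}

\begin{proof}
At each $u\in V_c$, some semi-invariant from a finite list does not vanish and has weight a positive multiple of $(\theta,\chi)$ with $\pr\sigma\chi=-c$. For two different values of $c$, the equations \eqref{loc} together impose a nontrivial condition on $a$. So over $E_\bA^\circ$ the direct images of the $\cE(V_c)$ on $E_\bD$ have disjoint supports. The $\cH(V_c)$ are their Fourier--Mukai transforms along $E_\bS$, and this transform is an equivalence \cite{Mu}.
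\end{proof}

\begin{Definition}
A \emph{stable envelope} is a splitting $\Stab:\bigoplus_c\cH(V_c)\xrightarrow{\sim}\cH(V)$ of the filtration over $E_\bA\times E_\bK^\circ$. Its \emph{restriction matrix} is $T=\res\circ\Stab$.
\end{Definition}

Suppose that $G$ acts freely on the $\theta$-semistable part of $\mu_G^{-1}(0)$, with quotient $X_\theta$, and that $\sigma$ is generic. Then $\cE(U_\theta)$ is the line bundle $\Theta(N-\fg)$ on the elliptic cohomology of $X_\theta$. Up to a shift of $z$ by a multiple of $h$, this is the bundle $\Theta(T^{1/2}X_\theta)$ of \cite{AO}. The quotient $V_c/G$ is a disjoint union of attracting sets of fixed components $F$. The stable envelope of \cite{AO,O1} is a splitting as above, and $\res$ is restriction to $F$ divided by the Euler class of the repelling normal bundle.

\subsection{Regular theories}

\begin{Definition}\label{defreg}
A theory is \emph{regular} for $\bS$ if the following hold.
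\begin{enumerate}
\item[(R1)] $\Delta(\lambda)>0$ for every nonzero cocharacter $\lambda$ of $G$.
\item[(R2)] For generic $\theta$, the action of $G$ on the semistable locus is free, $X_\theta$ is connected, and its core (the fiber over the origin of the affine quotient) has dimension $\frac12\dim X_\theta$.
\item[(R3)] For generic $\theta$, the set $X_\theta^\bA$ is finite, and a fixed point is determined by the conjugacy class of the lift $\phi:\bA\to\bG$ which fixes a representative.
\end{enumerate}
\end{Definition}

Condition (R1) says that the theory is good or ugly in the sense of \cite{GW}. Fix a group homomorphism $\varrho:E\to\Q$ with $\varrho(h)=1$.

\begin{Proposition}\label{bundle}
For a regular theory and arbitrary $\sigma,\theta$, the complex $\cH(V)$ is a vector bundle, and the $\cH(V_{\le c})$ are subbundles.
\end{Proposition}

\begin{proof}
Fix $z\in E_\bK$ and take a generic $\theta'$ close to $-\varrho(z)\in\fk$. If $\pr\lambda z+\Delta(\lambda)h=0$, then $\pr\lambda{-\varrho(z)}=\Delta(\lambda)$. By (R1), $\Delta(\lambda)$ is at least a fixed positive multiple of $|\lambda|$, so $\pr\lambda{\theta'}>0$. Thus no divisor of Lemma~\ref{reson} passes through $z$.

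Near $z$ we may therefore intersect all our sets with $U_{\theta_1}$, where $\theta_1=\theta+\varepsilon\theta'$ is generic. They become closed unions of attracting sets of components $F$ of $X_{\theta_1}^\sigma$. Each $F$, and each of its fixed loci, is paved by affine spaces. So the elliptic cohomology of $F$ is even, and finite and flat over $E_\bA$.
\end{proof}

Now let $\sigma,\theta$ be generic. A fixed point $p$ gives a lift $\bA\times\C^\times\to\bG$. We write its image in $\bD$ as a linear map $\xi_p(a,h)=(s_p(a,h),a)$. Let $N_p^-$ be the repelling part of $T_pX_\theta$. The attracting cell of $p$ contributes to $\cH(V)$ the line bundle
\begin{equation}\label{Lp}
\cL_p=\cP\big(\pr{s_p(a,h)}z-h\det N_p^-\big),\qquad\text{in degree }\ b(p)=\pr{s_p(\sigma,0)}\theta .
\end{equation}
These bundles have degree zero on $E_\bA$. For generic $z$ they are non-isomorphic when $b(p)\neq b(q)$. So the stable envelope exists and is unique, and $T_{qp}=\Stab(p)|_q/\Stab(q)|_q$. The same construction on $X_\theta$ works with $h$ as a variable. It shows that $T$ is meromorphic in $(a,z,h)$ and has no pole along $h=0$.

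\section{The Mother function}

\subsection{Perfect sections}

Consider two dual theories, and let $\cP$ be the Poincar\'e bundle pulled back from $E_\bD\times E_{\bD^!}$. For sheaves $\cA$ on $E_\bG$ and $\cB$ on $E_{\bG^!}$ put
$$[\cA,\cB]=H^0(E_\bG\times E_{\bG^!},(\cA\boxtimes\cB)\otimes\cP).$$
For any $\bS$, with dual splittings on the two sides, the projection formula gives $[\cA,\cB]=\Hom(\cH^!(\cB)^\vee,\cH(\cA))$. Call a section \emph{perfect} if the corresponding morphism is an isomorphism.

\begin{Lemma}\label{perfect}
\begin{enumerate}
\item[(a)] Perfectness does not depend on $\bS$.
\item[(b)] Let $\cA'\subset\cA$ and $\cB'\subset\cB$ have quotients $\cA''$ and $\cB''$. If $m\in[\cA,\cB]$ maps to zero in $[\cA'',\cB'']$, it induces $m'\in[\cA',\cB'']$ and $m''\in[\cA'',\cB']$. If two of $m,m',m''$ are perfect, so is the third.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\cF,\cF^!$ be the direct images of $\cA,\cB$ on $E_\bD,E_{\bD^!}$. Let $\mathsf F$ be the Fourier--Mukai equivalence along $E_\bS$, so that $\cH(\cA)=\mathsf F\cF$. For every complex $\cF_1$ on $E_\bD$,
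$$H^0((\cF_1\boxtimes\cF^!)\otimes\cP)=\Hom(\cH^!(\cB)^\vee,\mathsf F\cF_1).$$
By Yoneda's lemma, $m$ is perfect exactly when $(\cF,m)$ corepresents the functor on the left. That functor does not involve $\bS$.

(b) Up to the twist by $\cP$, the section $m$ lies in $\cA'\boxtimes\cB+\cA\boxtimes\cB'$. This sheaf is an extension of $(\cA'\boxtimes\cB'')\oplus(\cA''\boxtimes\cB')$ by $\cA'\boxtimes\cB'$. So $m'$ and $m''$ are defined, and their coboundaries add up to zero. Hence $m',m,m''$ give a morphism of distinguished triangles, up to signs, and the five lemma applies.
\end{proof}

\subsection{Definition of the Mother function}

Let $\fm\in[\cE(\Lambda),\cE^!(\Lambda^!)]$ satisfy the support condition
\begin{equation}\label{support}
\fm\ \text{ restricts to zero on }\ U_\eta\times U^!_\xi\ \text{ for all }\xi\in\fd,\ \eta\in\fd^*\text{ with }\pr\xi\eta<0 .
\end{equation}
By Proposition~\ref{flabby}, $\fm$ then vanishes on $U_{\Gamma^\circ}\times U^!_\Gamma$. By \eqref{farkas} it induces, for polyhedra $\Gamma'\subset\Gamma\subset\fd$, sections
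$$\fm_\Gamma\in[\cE(L_\Gamma),\cE^!(U^!_\Gamma)],\qquad
\fm_{\Gamma,\Gamma'}\in[\cE(L_\Gamma\setminus L_{\Gamma'}),\cE^!(U^!_\Gamma\setminus U^!_{\Gamma'})].$$

\begin{Definition}\label{defmother}
A \emph{Mother function} is a section $\fm$ satisfying \eqref{support} such that $\fm_\Gamma$ is perfect for every polyhedron $\Gamma\subset\fd$.
\end{Definition}

All $\fm_{\Gamma,\Gamma'}$ are then perfect, by Lemma~\ref{perfect}(b). Taking $\Gamma=\fd$ and using \eqref{farkas}, we see that the definition is symmetric in the two theories.

\begin{Proposition}\label{gale}
Let $\fm$ satisfy \eqref{support}. Each of the following conditions implies that $\fm$ is a Mother function.
\begin{enumerate}
\item[(a)] $\fm_\Gamma$ is perfect whenever $\Gamma$ is a point.
\item[(b)] For one subtorus $\bS$, $\fm_\Gamma$ is perfect for $\Gamma=\sigma$ and $\Gamma=\sigma\cap\{\eta\le-1\}$, for all $\sigma\in\fa$ and $\eta\in\fd^*$.
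\end{enumerate}
\end{Proposition}

\begin{proof}
Cut $\Gamma$ by a hyperplane. By \eqref{cut}, $\fm_{\Gamma,\Gamma_+}$ and $\fm_{\Gamma_-,\Gamma_0}$ are sections of the same sheaf. This sheaf embeds in the one attached to $(\Lambda\setminus L_{\Gamma_+})\times U^!_{\Gamma_-}$, where both sections become the restriction of $\fm$. So they are equal. By Lemma~\ref{perfect}(b), perfectness passes from $\Gamma_+,\Gamma_-,\Gamma_0$ to $\Gamma$. Part (a) now follows from Lemma~\ref{small}, applied to the cones $C(u)^\vee$ and $C(u^!)$.

For (b), fix $\eta$ and let $H=\{\eta\le-1\}\subset\fd$. For a polytope $\Sigma\subset\fa$, let $\Gamma(\Sigma)$ be its preimage in $H$. Apply Lemma~\ref{small} to the images in $\fa$ of the polyhedra $C(u)^\vee\cap H$ and $C(u^!)\cap H$. It shows that every $\fm_{\Gamma(\Sigma)}$ is perfect. Taking $\Sigma$ large, $\fm_H$ is perfect.

The section $\fm=\fm_\fd$ is perfect by the case $\sigma=0$. Hence $\fm_{\fd,H}\in[\cE(U_\eta),\cE^!(L^!_\eta)]$ is perfect. This is condition (a) with the two theories exchanged.
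\end{proof}

\subsection{Mother function and 3d mirror symmetry}

Fix $\bS,\sigma,\theta$. On the dual side let $V^!=L^!_\theta\cap U^!_\sigma$, with the function $b^!$ defined as in \eqref{b}. Put $\Gamma_c=\{(s,\sigma):\pr s\theta\le c\}$. For $c'<c\le\infty$, the two expressions in \eqref{b} give
\begin{equation}\label{layers}
L_{\Gamma_c}\setminus L_{\Gamma_{c'}}=\{c'<b\le c\}\subset V,\qquad
U^!_{\Gamma_c}\setminus U^!_{\Gamma_{c'}}=\{c'<-b^!\le c\}\subset V^! .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{layers}, the perfect sections $\fm_{\Gamma_c,\Gamma_{c'}}$ give compatible isomorphisms
$$\cH^!(V^!_{\ge-c})^\vee\cong\cH(V_{\le c}),\qquad\cH^!(V^!_{-c})^\vee\cong\cH(V_c).$$
Lemma~\ref{res} for the dual theory shows that the $\cH(V_c)$ have no Ext groups between them over $E_\bA\times E^\circ_\bK$. So $\Stab$ exists, is unique, and equals $(\res^!)^t$. In the same way $\Stab^!=\res^t$. Both $T=(T^!)^t$ and (c) follow.
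\end{proof}

We can now spell out the hypothesis of Theorem~\ref{main}. Identity \eqref{onshell} is required with $h$ as a variable, the same on both sides. Let $\eta_p(z,h)$ be the analogue of $\xi_p(a,h)$ for $X^!_\sigma$. The second condition is that for every fixed point $p$,
\begin{equation}\label{anomaly}
\pr{\xi_p(a,h)}{\eta_p(z,h)}\equiv h\,\big(\det N_p^-+\det N_p^{!-}\big)\pmod{h^2}.
\end{equation}
By \eqref{Lp}, it says that $\cL_p\otimes\cL^!_p$ is trivial.

\section{The Mother function in the abelian case}\label{abelian}

Take $\bG=\bG^!=\C^\times$ and $N=N^!=\C$, with coordinates $x,y$. Then $\cE(\Lambda)=\Theta(e^x)$, and
$$\fm=\vartheta(x+y)$$
is a Mother function. Indeed, $\cE(U_{\pm1})$ is the skyscraper sheaf at $x=\mp h$, which gives \eqref{support}. For $\Gamma=\{0\}$, the function $\vartheta(x+y)$ spans the sections in $x$ for every $y$, so $\fm$ is perfect. For $\Gamma=\{\pm1\}$, the restriction $\vartheta(x\mp h)$ generates $\cE(L_{\pm1})$. Proposition~\ref{gale}(a) applies.

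\begin{Lemma}\label{product}
The external product of two Mother functions is a Mother function.
\end{Lemma}

\begin{proof}
For points $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,\eta_2)$, the sets $L_\xi$, $U_\eta$, $U^!_\xi$ are products. If $\pr\xi\eta<0$, then one of the $\pr{\xi_i}{\eta_i}$ is negative, which gives \eqref{support}. A product of perfect sections is perfect by the K\"unneth formula. Apply Proposition~\ref{gale}(a).
\end{proof}

This recovers the hypertoric formula $\prod\vartheta(x_i+y_i)$ of Aganagic and Okounkov (see \cite{SZ}), for arbitrary integer charges.

\section{The Mother function for linear quivers}

\subsection{Identification of parameters and fixed points}

Consider a dominant $A_{m-1}$ quiver with all $\mathsf v_i>0$. Let its $n$ framing lines sit at the vertices $k_1\ge\dots\ge k_n$. Put $\mathsf v_m=0$, and define $\ell_1,\dots,\ell_m$ and $\mathsf v^!_1,\dots,\mathsf v^!_{n-1}$ by
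$$\mathsf v_i=\sum_j\min(k_j,i)-(\ell_1+\dots+\ell_i),\qquad
\mathsf v^!_j=\sum_i\min(\ell_i,j)-(k_1+\dots+k_j).$$
Dominance means that $\ell_1\ge\dots\ge\ell_m$, and we have $0<\ell_i<n$. The dual quiver is $A_{n-1}$, with dimensions $\mathsf v^!$ and framing lines at the vertices $\ell_i$.

On both sides the fixed points are labeled by the $n\times m$ matrices $p$ with entries $0,1$, row sums $k_j$ and column sums $\ell_i$. Such matrices exist by the Gale--Ryser theorem. Row $j$ encodes the Young diagram attached to the $j$th framing line, which has $\min(k_j,i)-\sum_{i'\le i}p_{ji'}$ boxes at vertex $i$. The columns play this role on the dual side.

All $\mathsf v^!_j$ are positive. Otherwise $p$ would have an upper left $j\times i$ block of ones and a complementary lower right block of zeros. This would force $\mathsf v_i=0$ with $0<i<m$, or a constant row.

Let $a_j$ and $z_i$ be the framing weights of the two quivers, with $a_n=z_m=0$. Thus $\bG=\prod GL(\mathsf v_i)\times(\C^\times)^{n-1}$. Coordinates on $\fd$ are the determinants $x_i$ and the differences $\alpha_j=a_j-a_{j+1}$. Coordinates on $\fd^!$ are the determinants $y_j$ and $\zeta_i=z_i-z_{i+1}$. We identify $\bD^!$ with $\bD^\vee$ by the unimodular pairing
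\begin{equation}\label{pairing}
\sum_ix_i\zeta_i-\sum_j\alpha_jy_j-\sum_{j,i}\Big(\sum_{j'\le j}\min(k_{j'},i)-\sum_{i'\le i}\min(\ell_{i'},j)\Big)\alpha_j\zeta_i .
\end{equation}
The usual gauge groups correspond to $\bS=\{\alpha=0\}$ and $\bS^\perp=\{\zeta=0\}$. Take $\sigma$ with all $\alpha_j>0$ and $\theta$ with all $\zeta_i>0$.

\subsection{Proof of Theorem~\ref{quivers}}

\emph{Regularity.} The function $\Delta$ is linear on the cones of a fan whose rays are spanned, up to sign, by cocharacters with entries $0,1$. If such a cocharacter has $\mathsf u_i$ ones at vertex $i$, then $\Delta=\mathsf u\cdot(\mathsf w-C\mathsf v)+\mathsf u\cdot C\mathsf u>0$. This is (R1). Condition (R2) is proved in \cite{Na1,CB}. Condition (R3) holds because a type $A$ variety with one framing line is a point or empty.

\emph{Condition \eqref{anomaly}.} At $h=0$, the corner sums $\sum_{j'\le j,\,i'\le i}p_{j'i'}$ cancel between the first two terms of \eqref{pairing}. What remains cancels the third term.

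Now consider the terms linear in $h$. For the stability $\theta$, the box $(r,r')$ of the $j$th diagram has Chern root $a_j-(r+r'-1)h$. This box lies in exactly $r+r'-1$ hooks. Hooks correspond to pairs $i<i'$ with $p_{ji}=0$, $p_{ji'}=1$, and the sum of the $\zeta$'s along a hook is $z_i-z_{i'}$. So the part of $\sum x_i\zeta_i$ linear in $h$ is
$$h\sum_{i<i'}\#\{j:p_{ji}=0,\ p_{ji'}=1\}\,(z_{i'}-z_i).$$
By the standard formula for the tangent space, the weight $z_{i'}-z_i$ occurs in $T_pX^!$ with multiplicity $\min(\ell_i,\ell_{i'})-\sum_jp_{ji}p_{ji'}$. This is the coefficient above, so the sum is $h\det N_p^{!-}$. On the dual side the stability is opposite, and the Chern roots are $z_i+(r+r'-1)h$. The same count shows that $-\sum\alpha_jy_j$ contributes $h\det N^-_p$.

\emph{Condition \eqref{onshell}.} The main theorem of \cite{BR} is identity \eqref{onshell} for the bow varieties of any type $A$ brane diagram and its mirror, with the standard chambers. Our two quiver varieties form such a pair, and the bijection of fixed points is the one above.

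The conventions of \cite{BR} differ from ours in two ways. There are signs of variables and chambers, which are the same for all quivers. There are also translations of $a$ and $z$ by multiples of $h$. Both are fixed by the quasi-periods, which agree on the two sides of \eqref{onshell} in our conventions by \eqref{anomaly}.

Indeed, modulo the symmetries of Lemma~\ref{matrices}(a) below, triangularity and the part of \eqref{Lp} bilinear in $a,z$ leave only the sign of $h$ undetermined. For $T^*\mathbb P^2$, the successive differences of $\det N_p^-$ are $a_2-a_1$ and $a_2-a_3$. No translation of $z$ reverses both, so the opposite sign is excluded. Finally, a translation that preserves all quasi-periods corresponds to a line bundle with the same weight at all fixed points. It does not change the restriction matrix.

\emph{Conclusion.} Theorem~\ref{main}, Section~\ref{abelian} and Lemma~\ref{product} prove the first assertion.

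For the second, regard each type $A$ component as a linear quiver. Its framing lines are the original framings and the edges to vertices of dimension one. Each remaining edge, loop or framing line gives a copy of $(\C^\times,\C)$. Orientations do not affect $\Lambda$ or $\Theta(N)$, up to isomorphism. The gauge group of the quiver acts faithfully, so it embeds in the group $\bG$ of the product theory. Its image is connected and contains $[\bG,\bG]$. It is therefore the preimage of a subtorus $\bS$, and the mirror is $\fX^!_{\bS^\perp}$. \qed

\subsection{Simplest non-abelian case}

Take $T^*Gr(2,n)$ with $n\ge4$, and let $\bS$ be trivial. Then $\fX_\bS$ is the singular Higgs stack of $SL_2$ with $n$ flavors. On the dual side the framings of the quiver $(1,2,\dots,2,1)$ are gauged. This gives the affine $D_n$ quiver, whose variety is the resolved $D_n$ surface. Thus Corollary~\ref{cor} covers the example from the introduction.

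The ranks can be checked directly. For generic $a$, all $x$-fixed points of $M$ lie in $\Lambda$. So the fiber of $\cH(\Lambda)$ is the space of even theta functions of degree $2n$. It has dimension $n+1$, which is the Euler characteristic of the surface.

\section{Proof of Theorem~\ref{main}}

The plan is as follows. The hypothesis gives a perfect section for each of the four pairs $(\pm\sigma,\pm\theta)$. We show that these four sections are proportional. This amounts to identifying the flop of $X$ with the $R$-matrix of $X^!$. Along each divisor of $B$, the bundles for arbitrary chambers agree with those for one of the four pairs. So the common section is holomorphic and perfect for all chambers. Proposition~\ref{gale}(b) then finishes the proof.

\subsection{Restriction matrices}

The automorphism $g\mapsto(g^t)^{-1}$ of $\bG$ takes $N$ to $N^*$. It is therefore covered by a linear involution $\iota$ of $M$ preserving $\Lambda$. This gives an isomorphism $X_\theta\cong X_{-\theta}$ which inverts $\bA$ and preserves the lifts $\phi$. We use it to identify the fixed points.

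For $i,j\in\{+,-\}$, let $T_{ij}$ be the restriction matrix of $X_{j\theta}$ for the chamber $i\sigma$. The values of the stable envelopes at the fixed points form the matrix $\Theta_{ij}T_{ij}$, where $\Theta_{ij}$ is diagonal with entries $\pm\Theta(N_p^-)$. Choose the signs so that at $h=0$ the entry is $\Theta$ of the moving part of $(N-\fg)|_p$. Then $\Theta_{ij}|_{h=0}$ does not depend on $i,j$. Write $T=T_{++}$.

\begin{Lemma}\label{matrices}
\begin{enumerate}
\item[(a)] We have $T_{ij}(-a,-z,-h)=T_{ij}(a,z,h)$, and
$$T_{-i,-j}(a,z,h)=T_{ij}(-a,-z,h),\qquad T_{-i,j}(a,z,h)^{-1}=T_{ij}(a,-z,h)^t.$$
\item[(b)] We have $T=1+hr+O(h^2)$, and the pairs $\{p,q\}$ with $r_{qp}\ne0$ form a connected graph on the fixed points.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The first two identities follow from uniqueness, applied to the inversion of $E$ and to $\iota$. The third is the duality of opposite stable envelopes \cite{AO}. Their supports meet in a compact set, so their pairing is a regular section of a degree zero bundle on $E_\bA$. For distinct fixed points, either this bundle is nontrivial or the supports are disjoint.

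(b) Locally on $E_\bA$, a stable envelope is a combination of classes of Lagrangian subvarieties in a fixed locus. At $h=0$, such a class restricts at $q$ to a multiple of the repelling Euler class \cite[\S3.4]{MO}. So an off-diagonal entry of $T|_{h=0}$ is a regular section of a nontrivial degree zero bundle, and it vanishes.

The limit $T^H$ of $T(\varepsilon a,z,\varepsilon h)$ as $\varepsilon\to0$ is the restriction matrix of the cohomological stable envelope. Suppose that the graph is disconnected. Then the first order term $r^H$ of $T^H$ is block diagonal. Let $\kappa$ be the diagonal matrix of weights of the ample bundle $\theta$. The matrix of multiplication by its Chern class in the stable basis has polynomial entries of degree one, so
$$(T^H)^{-1}\kappa T^H=\kappa+h[\kappa|_{h=0},r^H].$$
This equation determines the unitriangular matrix $T^H$, which is thus block diagonal. By (a), the same holds for the chamber $-\sigma$. So the projection $e$ to one block preserves the lattices of classes supported on $L_\sigma$ and on $L_{-\sigma}$.

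The core is connected, so some invariant curve joins a point $p$ of this block to a point $q$ outside it. Let $w$ be its weight. The invariants that survive on the fixed locus of $\ker w$ have weights on one ray, so this locus lies in $L_\sigma$ or in $L_{-\sigma}$. Hence $e\cdot1$ is a regular class at the generic point of $\{w=0\}$. Its values at $p$ and $q$ must then agree modulo $w$. But they are $1$ and $0$.
\end{proof}

\subsection{The flop}

Call a function of $(z,h)$ \emph{elementary} if it is a product of integer powers of
$$-1,\qquad e^{2\pi\sqrt{-1}\,l(z,h)},\qquad\vartheta(\pr\beta z+kh+\omega).$$
Here $l$ is a rational linear form, $\beta\ne0$ is integral, $k\in\Q$ and $\omega\in\Q+\Q\tau$. Elementary functions form a countable group.

\begin{Lemma}\label{elem}
Let $g$ be elementary with $g(-z,-h)=g(z,h)$. If $g=1+\gamma h^k+O(h^{k+1})$ with $k\ge1$ and $\gamma$ constant, then $\gamma=0$.
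\end{Lemma}

\begin{proof}
For $k=1$ this follows from parity. For $k\ge2$, the coefficient $\gamma$ of $h^k$ in $\log g$ is a linear combination of functions $(\log\vartheta)^{(k)}(\pr\beta z+\omega)$. Since $(\log\vartheta)^{(k-1)}$ has period $1$, each of them has mean zero on a generic translate of the real torus.
\end{proof}

A rational section of $\cH(\Lambda)$ has values at the fixed points of $X_\theta$ and of $X_{-\theta}$. Let $\Phi$ be the matrix converting the former into the latter.

\begin{Lemma}\label{flop}
We have $\Phi\,\Theta_{i+}T_{i+}=\Theta_{i-}T_{i-}\,\bc_i$, where $\bc_i$ is diagonal and its entries are the values at $h$ of elementary functions.
\end{Lemma}

\begin{proof}
Let $\phi$ be the lift at $p$, and let $\bL=G^\phi\times\phi(\bA)$ be its centralizer. Consider the theory $(\bL,N^\phi)$ with gauge group $G^\phi$ and K\"ahler parameter $z'$. By (R3), its varieties for the stabilities $\pm\theta$ are single points.

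By Lemma~\ref{reson}, its complex $\cH$ maps isomorphically to the line bundles of these two points, outside divisors $\pr\beta{z'}+kh=0$ with $k\in\Z$ and $\pr\beta\theta\ne0$. Let $\psi$ be a nonzero rational section, with values $\psi_\pm$ at the two points. The ratio $c_p(z')=\psi_-/\psi_+$ does not depend on $\psi$, and its zeros and poles lie on those divisors.

The involution $\iota$ gives $c_p(z')c_p(-z')=1$. So there is a product $P$ of theta functions, as in the definition of elementary functions, such that $c_p(z')P(-z')/P(z')$ has no zeros or poles. This quotient is the exponential of a polynomial of degree at most two. The same relation and periodicity in the real directions force it to be $\pm e^{2\pi\sqrt{-1}\,l(z')}$ with $l$ integral.

Now put $\lambda=\phi(i\sigma)$, so that $M^\lambda=M^\phi$. Take $z'=z+h\nu_\lambda$ with $z$ generic. Pull $\psi$ back to $M^{\ge0}$, multiply by the Thom class pulled back under $\mu^{>0}$, and push forward along the proper map $\bG\times_\bP M^{\ge0}\to M$. By \eqref{thom}, the result is a section of $\cH(\Lambda)$ twisted by a line bundle. It is regular on $E_\bA$ and supported on $\Lambda\cap\bG M^{\ge0}$.

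Restrict this section to $X_{\pm\theta}$. By \eqref{b} we have $b\le b(p)$ on its support. Equality holds at $u\in M^{\ge0}$ exactly when $\lim_{t\to0}\lambda(t)u$ is semistable, that is, over the attracting cell of $p$. There $G$ acts freely, so the map is an embedding and $\mu^{>0}$ is a submersion. Hence the leading term is $\psi_\pm$ times the class of the cell.

By uniqueness, the restriction is $\psi_\pm\Stab(p)$, up to a sign that depends only on $\phi$ and $i$. Thus the entry of $\bc_i$ at $p$ is $c_p(z+h\nu_\lambda)$. It is elementary because $\pr\beta\theta\neq0$.
\end{proof}

\subsection{The flop is the mirror $R$-matrix}

Put $\bd_j=\Theta_{+j}\Theta_{-j}^{-1}$. Eliminating $\Phi$ from Lemma~\ref{flop} gives
\begin{equation}\label{square}
R_-\bc_+=\bc_-R_+,\qquad\text{where }\ R_j=T_{-,j}^{-1}\,\bd_j\,T_{+,j}.
\end{equation}
For an edge $\{p,q\}$ with $r_{qp}\ne0$, it follows that
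\begin{equation}\label{ratios}
\frac{\bc_{+,p}}{\bc_{+,q}}=\frac{(R_+)_{qp}(R_-)_{qq}}{(R_-)_{qp}(R_+)_{qq}},\qquad
\frac{\bc_{-,p}}{\bc_{-,q}}=\frac{(R_+)_{qp}(R_-)_{pp}}{(R_-)_{qp}(R_+)_{pp}} .
\end{equation}
We have $\bd_j=1+O(h)$. By Lemma~\ref{matrices}, $R_\pm=1+O(h)$ and $(R_\pm)_{qp}=hr_{qp}+O(h^2)$. So the ratios \eqref{ratios} are meromorphic in $(z,h)$, even, and of the form $1+O(h)$. Each agrees with one elementary function for uncountably many $h$, and hence is elementary. By connectedness, all this holds for any $p,q$.

On the dual side, let $T^!_{ij}$ and $\Theta^!_{ij}$ refer to the stability $i\sigma$ and the chamber $j\theta$. Put $\bd^!_i=\Theta^!_{i+}(\Theta^!_{i-})^{-1}$, and let $\bc^!_j$ be given by Lemma~\ref{flop}. Let $\epsilon$ be the diagonal matrix of signs in \eqref{onshell}. By \eqref{onshell} and Lemma~\ref{matrices}(a),
\begin{equation}\label{four}
T_{ij}=\epsilon\,(T^!_{ij})^t\,\epsilon\qquad\text{for all }i,j .
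\end{equation}

\begin{Proposition}\label{rigid}
The matrices $\bc_i\bd_i^!$ and $\bc_j^!\bd_j$ are scalar.
\end{Proposition}

\begin{proof}
Transpose equation \eqref{square} for the dual theory and use \eqref{four}. We find that
$$\tilde\bc_i=(\bd^!_i)^{-1},\qquad\tilde\bd_j=(\bc^!_j)^{-1}$$
is a second solution of \eqref{square}. Like the first, it has $\tilde\bc_i$ independent of $a$ and $\tilde\bd_j$ independent of $z$.

Formulas \eqref{ratios} are insensitive to scalars. So we may rescale $\tilde\bd_\pm$ to agree with $\bd_\pm$ at one fixed point. Suppose that they still differ. Then
$$\tilde\bd_\pm=\bd_\pm\big(1+h^k\delta_\pm(a)+O(h^{k+1})\big),\qquad k\ge1,$$
where $\delta_+$ or $\delta_-$ is not scalar.

By triangularity, the leading terms of $(R_+)_{qp}$ and $(R_-)_{qp}$ are $hr_{qp}\bd_{+,q}$ and $hr_{qp}\bd_{-,p}$. So passing to the second solution multiplies the two ratios \eqref{ratios} by
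$$1+h^k(\delta_{-,q}-\delta_{-,p})+O(h^{k+1})\qquad\text{and}\qquad1+h^k(\delta_{+,q}-\delta_{+,p})+O(h^{k+1}).$$
These two factors are even elementary functions of $(z,h)$, and their coefficients of $h^k$ do not depend on $z$. By Lemma~\ref{elem} the coefficients vanish. The graph is connected, so both $\delta_\pm$ are scalar, a contradiction.

Thus $\tilde\bd_j$ is proportional to $\bd_j$. By \eqref{ratios}, $\tilde\bc_i$ is proportional to $\bc_i$.
\end{proof}

Let $\cH_{ij}$ and $\cH^!_{ij}$ be the bundles $\cH(V)$ and $\cH^!(V^!)$ for $(i\sigma,j\theta)$. Reversing $\theta$ replaces $\xi_p(a,h)$ by $\xi_p(a,-h)$ and changes the sign of $\det N_p^{!-}$ modulo $h$. The same holds for $\sigma$ with the sides exchanged. So \eqref{anomaly} holds for all four pairs, and $\epsilon$ is a perfect section of $\bigoplus_p\cL_p\otimes\cL_p^!$. By \eqref{four},
$$\fm_{ij}:=\big(\Stab\otimes(\res^!)^{-1}\big)(\epsilon)=\big(\res^{-1}\otimes\Stab^!\big)(\epsilon).$$
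The first expression is regular and perfect on $E_\bA\times E_\bK^\circ$, and the second on $E_\bA^\circ\times E_\bK$. The complement of these sets has codimension at least two. Hence $\fm_{ij}$ is a perfect section of $\cH_{ij}\otimes\cH^!_{ij}$ on all of $B$.

The fixed point values of $\fm_{ij}$ form the matrix $\Theta_{ij}T_{ij}\epsilon\,\Theta^!_{ij}$. Lemma~\ref{flop} and Proposition~\ref{rigid} therefore give
\begin{equation}\label{prop}
\fm_{++}=g(z)\,\fm_{+-},\qquad\fm_{+-}=f(a)\,\fm_{--}
\end{equation}
at the generic point of $B$, with rational functions $g$ on $E_\bK$ and $f$ on $E_\bA$.

\subsection{Holomorphicity}

Call a component of $\{\pr\chi z+kh=0\}$, with $\chi\ne0$ and $k>0$, a \emph{$\chi$-divisor}. Applying $\varrho$ shows that the divisor determines the ray of $\chi$. Define the analogous divisors in the variable $a$ in the same way. We view the bundles $\cH(V)$ and $\cH^!(V^!)$, for all $(\sigma_1,\theta_1)$, as lattices in their common generic fibers.

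\begin{Lemma}\label{divisors}
At the generic point of a $\chi$-divisor, the lattices $\cH(V)$ and $\cH^!(V^!)$ depend only on whether $\pr\chi{\theta_1}<0$. If $\pr\chi{\theta_1}\ge0$, they equal $\cH(\Lambda)$ and $\cH^!(\Lambda^!)$. The analogous statement holds for the divisors in $a$. At all other divisors the lattices do not depend on $(\sigma_1,\theta_1)$.
\end{Lemma}

\begin{proof}
The last statement follows from \eqref{loc}, Lemma~\ref{reson} and (R1).

On a $\chi$-divisor $a$ is generic, so the lattices are $\cH(U_{\theta_1})$ and $\cH^!(L^!_{\theta_1})$. By (R1), a cocharacter $\lambda$ can be resonant there only if its image in $\fk^*$ is a positive multiple of $\chi$. Lemma~\ref{reson} then gives $\cH(U_{\theta_1})=\cH(\Lambda)$ for $\pr\chi{\theta_1}\ge0$. It also shows that $\cH(U_{\theta_1})$ does not change across a wall on which $\pr\chi{\theta_1}\ne0$.

By \eqref{loc}, the $G^!$-invariants of positive degree that survive on the fixed loci have weights on the ray of $\chi$. So $L^!_{\theta_1}$ contains these loci if $\pr\chi{\theta_1}\ge0$. Otherwise it meets them in the preimage of the origin.
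\end{proof}

\begin{Lemma}\label{compact}
For a regular theory, generic $\theta$ and any $a\in E_\bA$, the $a$-fixed locus of $X_\theta$ has a compact connected component.
\end{Lemma}

\begin{proof}
The subgroup defining this locus contains a cocharacter $\gamma$ positive on $h$. Let $\gamma'$ be a small generic perturbation of $\gamma$. The core is covered by the repelling manifolds of $\gamma'$. By (R2), one of them, say at $p$, meets the core in dimension $\frac12\dim X_\theta$.

The weights at $p$ come in pairs with sum $2h$, so at most one weight in each pair is repelling. Hence exactly one is, and the whole repelling manifold lies in the core. A weight vanishing on $\gamma$ has an attracting partner, so it is repelling. Therefore the component of $X^\gamma_\theta$ through $p$ lies in the core. It contains the component of the $a$-fixed locus through $p$.
\end{proof}

\begin{Proposition}\label{holo}
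The section $\fm=\fm_{++}$ is a regular and perfect section of $\cH(V)\otimes\cH^!(V^!)$ for all $(\sigma_1,\theta_1)$.
\end{Proposition}

\begin{proof}
We first show that $g$ in \eqref{prop} is constant. By Lemma~\ref{divisors}, its zeros and poles are $\chi$-divisors. Moving $\theta$ in its chamber, we may assume that it is integral and that $\pr\chi\theta\ne0$ for each of them.

Suppose that $\pr\chi\theta<0$. Along the divisor we have $\cH_{+-}\subset\cH_{++}$ and $\cH^!_{++}\subset\cH^!_{+-}$. By Lemma~\ref{compact}, the last two lattices have a common nonzero direct summand. So the composition
$$(\cH^!_{+-})^\vee\longrightarrow(\cH^!_{++})^\vee\xrightarrow{\ \fm_{++}\ }\cH_{++}$$
does not vanish on the divisor. It equals $g$ times the regular map given by $\fm_{+-}$. Hence $g$ has no zero there. In the same way, $g$ has no pole on a divisor with $\pr\chi\theta>0$.

Restrict $g$ to the curve $z=t\theta$, $t\in E$. This curve meets each of the divisors in finitely many points, at which $\varrho(t)=-k/\pr\chi\theta$. So $\varrho<0$ at all zeros and $\varrho>0$ at all poles. By Abel's theorem the zeros and the poles have the same sum in $E$, so there are none. Thus $g$ is constant. By symmetry, so is $f$.

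It follows that $\fm$ is perfect for both $(\sigma,\theta)$ and $(-\sigma,-\theta)$. By Lemma~\ref{divisors}, at the generic point of any divisor the lattices for $(\sigma_1,\theta_1)$ are those for one of these two pairs. So $\fm$ is regular and perfect in codimension one. By Proposition~\ref{bundle} it is so everywhere.
\end{proof}

Taking $\sigma_1=\theta_1=0$, we obtain a holomorphic section $\fm\in[\cE(\Lambda),\cE^!(\Lambda^!)]$.

\subsection{Supports}

From now on $\sigma$ and $\theta$ are arbitrary. Let $(\sigma_1,\theta_1)$ be a small generic perturbation. Over $E_\bA\times E^\circ_\bK$, split the two bundles for $(\sigma_1,\theta_1)$ by $\Stab$ and $\res^!$. Then $\fm$ becomes an invertible matrix of regular sections of the bundles $\cL_p\otimes\cL^!_q$.

These bundles have degree zero on $E_\bA$. By \eqref{Lp}, an entry can be nonzero only if the bilinear forms $b(p)$ and $-b^!(q)$ of the arguments $(\sigma,\theta)$ coincide. For generic arguments $\Stab$ is triangular with respect to $b$, and by continuity it is weakly triangular at $(\sigma,\theta)$.

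By Lemma~\ref{reson} and localization, the generic fiber of $\cH(V_{\le c})$ is spanned by the fixed points of $X_{\theta_1}$ with $b(p)\le c$. The same holds on the dual side. So $\fm$ maps $\cH^!(V^!_{\ge-c})^\vee$ onto $\cH(V_{\le c})$ at the generic point. Both are subbundles by Proposition~\ref{bundle}, so this holds on all of $B$. Consequently,
\begin{equation}\label{last}
\fm\ \text{ vanishes on }V_{>c}\times V^!_{\ge-c}\ \text{ and is perfect on }\ V_{>c}\times V^!_{<-c}.
\end{equation}

We check \eqref{support}. Let $\xi=(s,\sigma)$ and $\eta=(\theta,\chi)$ satisfy $\pr s\theta+\pr\sigma\chi<0$, and put $c=\pr s\theta$. By Proposition~\ref{holo}, the restriction of $\fm$ to $U_\theta\times U^!_\sigma$ is supported on $V\times V^!$. By \eqref{b},
$$U_\eta\cap V\subset V_{>c},\qquad U^!_\xi\cap V^!\subset V^!_{\ge-c}.$$
So $\fm$ vanishes on $U_\eta\times U^!_\xi$ by \eqref{last}.

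Finally, $\fm_\sigma$ is perfect by Proposition~\ref{holo} with $\theta=0$. The section $\fm_{\sigma,\Gamma_c}$ is perfect by \eqref{layers} and \eqref{last}. By Lemma~\ref{perfect}(b), $\fm_{\Gamma_c}$ is perfect. Every polyhedron $\sigma\cap\{\eta\le-1\}$ is of the form $\Gamma_c$. By Proposition~\ref{gale}(b), $\fm$ is a Mother function. This proves Theorem~\ref{main}. \qed

\end{document}
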